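\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat*{\subsection}{\normalsize\itshape}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{citemain}{Theorem \ref{main}}
\newtheorem*{citeformula}{Theorem \ref{formula}}
\newtheorem*{SC}{Theorems of Shirshov and Cohn}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}_2}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}

\title{Smooth $\hsl(J(D))$-Modules and\\ the Cayley--Hamilton Identity}
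\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract:} Let $J(D)$ be the free unital Jordan algebra on $D\geq 2$ generators. Lau and Mathieu proved that the smooth $\hsl(J(D))$-modules with even eigenvalues do not form a generalized highest weight category. Their proof passes through an Ext-vanishing theorem and the Kashuba--Mathieu conjecture, and ends with a computer calculation in degree $19$. We give a direct proof which needs none of these.

In Part A, the Cayley--Hamilton identity yields a relation of degree six on certain highest weight vectors. In Part B, we show that the highest weight axioms would forbid this relation. The only results on the structure of Jordan algebras that we use are the classical theorems of Shirshov and Cohn.
\end{small}

\section{Introduction}

Throughout, $\K$ is a field of characteristic zero, and $\hsl(J)$ is the Tits--Allison--Gao Lie algebra of a unital Jordan algebra $J$. We write $J(D)$ for the free unital Jordan algebra on $D$ generators and $J_n(D)$ for its component of degree $n$.

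Lau and Mathieu \cite{LM} introduced the category of smooth $\hsl(J(D))$-modules, together with the notion of a generalized highest weight (HW) category. Both definitions are recalled in Section \ref{smooth}. The subject of this paper is a new proof of their main result, which concludes \cite{LM}.

\begin{citemain}
Let $D\geq 2$. Neither the category of smooth $\hsl(J(D))$-modules nor its subcategory of modules with even eigenvalues is a generalized HW category.
\end{citemain}

In \cite{LM}, this is deduced from the next statement, which is Theorem 8 there, and from the computation of Dotsenko and Hentzel \cite{DH} showing that the dimension formula conjectured by Kashuba and Mathieu \cite{KM} fails for $J_{19}(2)$. We go in the opposite direction and deduce the next statement from Theorem \ref{main}.

\begin{citeformula}
Let $D\geq 1$. If the smooth $\hsl(J(D))$-modules with even eigenvalues form a generalized HW category, then $\dim J_n(D)$ is given by the formula conjectured in \cite{KM}.
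\end{citeformula}

Let $x,y$ be two of the generators. To a representation $\pi$ of $J(D)$ by $n\times n$ matrices, we attach the highest weight $h\otimes a\mapsto\Tr\pi(a)$. The proof of Theorem \ref{main} consists in giving two answers to one question:

\medskip
\centerline{\it For a vector $v$ of this highest weight, can the vectors}
\centerline{\it $(f\otimes y^i)v$, $0\leq i<n$, be linearly independent?}
\medskip

\noindent In Part A, we find a representation $\pi$ for which $f\otimes(y^2-y)^3$ always kills $v$, so the answer is no when $n\geq 7$. In Part B, we show that the axioms of a generalized HW category would make the answer yes for every $\pi$. Taking $n=8$ gives the theorem.

\medskip
\noindent{\it About the proofs:} No result of \cite{LM}, \cite{KM} or \cite{DH} is used. We need no Lie algebra homology, no general theory of good filtrations, none of Zelmanov's theorems, and no computer. On the other hand, we do not obtain the failure of the formula of \cite{KM}, and we do not treat the injectivity, finiteness and $FP_\infty$ results of \cite{LM}. The dominance criterion \cite[Theorem 1]{LM} follows quickly from Lemma \ref{garland}, and its proof is included in an appendix.

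\medskip
\noindent{\it Earlier work:} The idea of comparing Weyl modules at different highest weights of the same level comes from current algebras \cite{CP,FL}. The closest precedent is due to Chari, Fourier and Khandai \cite{CFK}, who showed in this way that global Weyl modules over a commutative polynomial ring in two variables need not be projective. Our module $W$ and its specializations are the Jordan versions of their constructions.

Lemma \ref{garland} is Garland's formula \cite{Ga,CP}. Our proof is an infinitesimal form of the matrix factorization used in \cite{LM}. The observation that the annihilator of a highest weight space in $f\otimes J$ is a Jordan ideal appears in \cite{LM0}. The modules of Lemma \ref{wedge} are those of skew Howe duality, whose relation to local Weyl modules is studied in \cite{CHNT}. Lemma \ref{cube} adapts the familiar idempotent argument for Cayley--Hamilton algebras with an absolutely irreducible representation, see \cite{DPRR,Ch} and, for symplectic involutions, \cite{MQ}.

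\vskip1cm
\centerline{\bf\Large PART A: A relation of degree six}

\section{The Lie algebra $\hsl(J)$}

\subsection{Conventions and notations}

Let $e,h,f$ be the standard basis of $\fsl_2=\fsl_2(\K)$, let $\kappa(g,g')=2\Tr(gg')$, and let $L(n)$ be the simple $\fsl_2$-module of dimension $n+1$. The $h$-eigenspace of eigenvalue $k$ in a module $X$ is written $X_k$. We call $X$ {\it integrable} if it is a sum of finite dimensional $\fsl_2$-modules. Its eigenvalues are then symmetric about $0$.

Jordan algebras and their morphisms are unital. An associative algebra is regarded as a Jordan algebra under $\frac12(ab+ba)$.

\subsection{The bracket}

For a Jordan algebra $J$, let $\{J,J\}$ be the quotient of $\bigwedge^2J$ by the span of the elements $a\wedge a^2$, and let $\{a,b\}$ be the class of $a\wedge b$. Put $g(a)=g\otimes a$, $g=g(1)$ and $\partial_{a,b}c=a(bc)-b(ac)$. The Lie algebra $\fG=\hsl(J)$ of \cite{AG} is the space $(\fsl_2\otimes J)\oplus\{J,J\}$ with
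\begin{align*}
[g(a),g'(b)]&=[g,g'](ab)+\kappa(g,g')\{a,b\},\\
[\{a,b\},g(c)]&=g(\partial_{a,b}c),\\
[\{a,b\},\{c,d\}]&=\{\partial_{a,b}c,d\}+\{c,\partial_{a,b}d\}.
\end{align*}
Thus $\fG=\fG_{-2}\oplus\fG_0\oplus\fG_2$, where $\fG_{-2}=f(J)$ and $\fG_2=e(J)$ are abelian and $\fG_0$ is generated by $h(J)$. We put $U=U(\fG)$.

Linearizing $\{a,a^2\}=0$ shows that $c_i=\{a^{m-i},a^i\}$ satisfies $c_{i+j}=c_i+c_j$ for $i+j\leq m$. As $c_m=-c_0=0$, all $c_i$ vanish. Hence the elements $h(a^k)$ commute with each other, and
\begin{equation}\label{brackets}
[e,f(a)]=h(a),\qquad [h(b),f(a)]=-2f(ab).
\end{equation}

\subsection{Vectors of type $\pi$}

Let $n\geq1$ and let $\pi:J\to M_n(\K)$ be a Jordan morphism. A nonzero vector $v$ in an integrable $\fG$-module is {\it of type $\pi$} if
$$e(a)v=0\quad\hbox{and}\quad h(a)v=(\Tr\pi(a))\,v\qquad\hbox{for all }a\in J.$$

\begin{lemma}\label{wedge}
The space $X(\pi)=\bigwedge^n(\K^2\otimes\K^n)$ is a $\fG$-module with eigenvalues in $[-n,n]$. Its eigenspace $X(\pi)_n$ is spanned by a vector $v_\pi$ of type $\pi$, and $f(a)v_\pi=0$ only if $\pi(a)=0$.
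\end{lemma}

\begin{proof}
Let $g(a)$ act on $E=\K^2\otimes\K^n$ by $g\otimes\pi(a)$, and $\{a,b\}$ by $\frac14\otimes[\pi(a),\pi(b)]$. This is a representation, because $gg'+g'g=\frac12\kappa(g,g')$ and, in an associative algebra, $\partial_{a,b}c=\frac14[[a,b],c]$. We have $E=E_1\oplus E_{-1}$, so $X(\pi)_n=\bigwedge^nE_1$, and $h(a)$ acts on this line by $\Tr\pi(a)$. Under the identification $\bigwedge^{n-1}E_1\otimes E_{-1}\simeq\Hom(E_1,E_{-1})$, the vector $f(a)v_\pi$ corresponds to $\pi(a)$.
\end{proof}

\section{The Cayley--Hamilton identity}

\subsection{Garland's formula}

Fix $a\in J$. Write $z^{(k)}=z^k/k!$, with $z^{(-1)}=0$, and consider the formal series
$$b=\frac{a}{1+ta},\qquad \Theta=\exp\Big(\sum_{k\geq1}(-1)^{k-1}h(a^k)\frac{t^k}{k}\Big).$$

\begin{lemma}\label{garland}
Let $v$ be a vector of a $\fG$-module with $\fG_2v=0$. Then $e^{(m)}f(a)^{(m+k)}v$ is the coefficient of $t^m$ in $F_k=f(b)^{(k)}\Theta v$.
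\end{lemma}

\begin{proof}
We have $db/dt=-b^2$, $d\Theta/dt=h(b)\Theta$ and $e\Theta v=0$. By (\ref{brackets}),
$$eF_{k+1}=f(b)^{(k)}h(b)\Theta v-f(b)^{(k-1)}f(b^2)\Theta v=dF_k/dt.$$
Hence $e^mF_{m+k}=d^mF_k/dt^m$. Now set $t=0$.
\end{proof}

Given $\pi:J\to M_n(\K)$, put $\chi_a(T)=\det(T-\pi(a))\in\K[T]$.

\begin{lemma}\label{CH}
If $v$ is of type $\pi$, then $f(\chi_a(a))v=0$ for all $a\in J$.
\end{lemma}

\begin{proof}
The integrable module $Uv=U(\fG_{-2})v$ has no eigenvalue above $n$, hence none below $-n$. So $f(a)^{n+1}v=0$. Since $\Theta v=\det(1+t\pi(a))v$, the coefficient of $t^n$ in $F_1$ is $(-1)^nf(a\chi_a(a))v$. Lemma \ref{garland} therefore gives $f(a\chi_a(a))v=0$. Replace $a$ by $a+1$, which does not change $\chi_a(a)$, and subtract.
\end{proof}

\subsection{A nilpotency lemma}

In this subsection, products are associative.

\begin{lemma}\label{cube}
Let $B$ be a unital associative algebra with involution $*$, and let $\pi:B\to M_n(\K)$ be a surjective morphism carrying $*$ to transposition. If $\chi_a(a)=0$ for all symmetric $a\in B$, then the kernel $N$ of $\pi$ satisfies $N^3=0$.
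\end{lemma}

\begin{proof}
Choose a symmetric $x$ with $\pi(x)=\diag(1,\dots,n)$, and put $p(T)=\prod_i(T-i)$. Since $p(x)=0$, Lagrange interpolation gives symmetric idempotents $\epsilon_i\in\K[x]$ with $\sum\epsilon_i=1$, $x\epsilon_i=i\epsilon_i$ and $\pi(\epsilon_i)=E_{ii}$. Set $N_i=\epsilon_iN\epsilon_i$. This subspace is stable under products and under $*$.

\smallskip\noindent{\it Step 1: $N_i^3=0$.}
Let $z\in N_i$ be symmetric. Then $xz=zx=iz$, and $p(x+tz)=0$ for all $t\in\K$ because $\pi(x+tz)=\pi(x)$. The coefficient of $t$ is $p'(i)z$, so $z=0$. Thus every element of $N_i$ is skew. For $u,v,w\in N_i$, we get $uv=-(uv)^*=-vu$, and then
$$(uv)w=-w(uv)=uwv=-uvw.$$
Hence $uvw=0$.

\smallskip\noindent{\it Step 2: $N^3=0$.}
Lift $E_{i1}$ and $E_{1i}$ to $r\in\epsilon_iB\epsilon_1$ and $s\in\epsilon_1B\epsilon_i$. Then $\epsilon_i-rs\in N_i$, and expanding $(\epsilon_i-rs)^3=0$ shows that $\epsilon_i\in B\epsilon_1B$. So $B=B\epsilon_1B$, and $N=BNB=BN_1B$. As $N_1BN_1\subseteq N_1^2$, we conclude that $N^3\subseteq BN_1^3B=0$.
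\end{proof}

\subsection{Jordan algebras on two generators}

A free associative algebra carries the involution $*$ that reverses words. Let $A=\K\langle x,y\rangle$, and let $H$ be its space of symmetric elements. We use the following results of \cite{Sh} and \cite{Co}, see also \cite[Chap.~I]{Ja}.

\begin{SC}
The natural map $J(2)\to H$ is an isomorphism. Every symmetric element of $\K\langle x,y,z\rangle$ is a Jordan polynomial in $x,y,z$.
\end{SC}

As Cohn observed, it follows that every Jordan ideal $\fa$ of $H$ satisfies
\begin{equation}\label{cohn}
A\fa A\cap H=\fa.
\end{equation}
Indeed, a symmetric element of $A\fa A$ is a sum of terms $paq+q^*ap^*$ with $p,q\in A$ and $a\in\fa$. Each such term is a Jordan polynomial in $x,y,a$ that is homogeneous of degree one in $a$, so it lies in $\fa$.

\subsection{The relation}

{\it From here until Theorem \ref{main}, $J=J(D)$ with $D\geq2$, and $x,y$ are its first two generators.} We identify $H$ with the subalgebra $J(2)$ of $J$. Define $\pi_1:J\to M_n(\K)$ by
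$$\pi_1(x)=\diag(1,\dots,n),\qquad \pi_1(y)=\frac1n\sum_{i,j}E_{ij},$$
with the other generators sent to $0$.

\begin{proposition}\label{relation}
If $v$ is of type $\pi_1$, then $f\big((y^2-y)^3\big)v=0$.
\end{proposition}

\begin{proof}
The restriction of $\pi_1$ to $H$ extends to an associative morphism $\pi_1:A\to M_n(\K)$ carrying $*$ to transposition. Its image contains the $E_{ii}$, and hence $E_{ij}=nE_{ii}\pi_1(y)E_{jj}$. So it is onto, and $\pi_1(H)$ is the space of symmetric matrices.

Let $\fa=\{a\in H\mid f(a)v=0\}$. By (\ref{brackets}), $\fa$ is a Jordan ideal of $H$. For $a\in\fa$, we have $h(a)v=ef(a)v=0$, that is, $\Tr\pi_1(a)=0$. Since $\fa$ is an ideal, $\Tr(\pi_1(a)\pi_1(b))=0$ for all $a\in\fa$ and $b\in H$. The trace form is nondegenerate on symmetric matrices, so $\pi_1(\fa)=0$.

Therefore $\pi_1$ factors through the algebra with involution $B=A/A\fa A$. The symmetric elements of $B$ come from $H$, so they satisfy $\chi_a(a)=0$ by Lemma \ref{CH}. As $\pi_1(y)$ is idempotent, Lemma \ref{cube} shows that $(y^2-y)^3$ vanishes in $B$. By (\ref{cohn}), it belongs to $\fa$.
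\end{proof}

\vskip1cm
\centerline{\bf\Large PART B: The category of smooth modules}

\section{Smooth modules and their injective envelopes}\label{smooth}

\subsection{Smooth modules}

The degree in the generators of $J$ defines gradings $\fG=\bigoplus_{d\geq0}\fG^d$ and $U=\bigoplus_{d\geq0}U^d$. Each $\fG^d$ is finite dimensional, and $\fG^0=\fsl_2$. Put $\fu=\bigoplus_{d>0}\fG^d$, and let $J_+$ be the ideal of $J$ spanned by the monomials of positive degree.

Following \cite{LM}, a $\fG$-module of at most countable dimension is {\it smooth} if each cyclic submodule is finite dimensional and is a module over some $\hsl(J/J_+^m)$. The last condition means that the submodule is killed by $\fG^d$ for $d\gg0$.

The finite dimensional Lie algebras $\fG/\bigoplus_{d\geq m}\fG^d$ are perfect, with radical the image of $\fu$. So $\fu$ acts nilpotently on every finite dimensional smooth module \cite[\S5.3]{Bou}. It follows that the simple smooth modules are the $L(n)$, with $\fu$ acting as zero, and that every vector of a smooth module is killed by $U^d$ for $d\gg0$.

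\subsection{Generalized HW categories}

Let $I(n)$ be the injective envelope of $L(n)$ among smooth modules. For a smooth module $X$, let $\cF_kX$ be the largest submodule with eigenvalues in $[-k,k]$. The {\it standard module} $\nabla(n)\subseteq I(n)$ is defined by
$$\nabla(n)/L(n)=\cF_{n-1}\big(I(n)/L(n)\big).$$
An {\it extended $\nabla(m)$-object} is the union of an increasing sequence of submodules, starting at $0$, whose successive quotients are direct sums of copies of $\nabla(m)$.

The definition of a generalized HW category in \cite[Part B]{LM}, with the $L(n)$ ordered by dimension as they are there, includes the following two axioms for every $n$:
\begin{enumerate}
\item[(AX3)] $\nabla(n)$ has finite length.
\item[(HW1)] Each quotient $\cF_kI(n)/\cF_{k-1}I(n)$ is an extended $\nabla(m)$-object for some $m$.
\end{enumerate}
For the category of modules with even eigenvalues, the same axioms are imposed for even $n$. We will see that $I(n)$ then has even eigenvalues, so the modules $I(n)$, $\cF_kI(n)$ and $\nabla(n)$ are the same in both categories.

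Since $I(n)$ has socle $L(n)$, we have $\cF_{n-1}I(n)=0$, and $I(n)$ contains $\nabla(m)$ only if $m=n$. The two axioms therefore imply
\begin{enumerate}
\item[$(*_n)$] $\dim\nabla(n)<\infty$, and $\cF_nI(n)$ is an extended $\nabla(n)$-object.
\end{enumerate}

\subsection{The global Weyl module}

Fix $n\geq1$, and set $P=U\otimes_{U(\fsl_2)}L(n)\simeq U(\fu)\otimes L(n)$. This is a graded integrable module with finite dimensional components $P^d$, and its eigenvalues have the parity of $n$. Let $W$ be the quotient of $P$ by the submodule generated by the eigenspaces $P_k$ with $k>n$. Let $w\in W_n$ be the image of a highest weight vector of $P^0=L(n)$.

We have $W_n=U(\fG_0)w$ by the Poincar\'e--Birkhoff--Witt (PBW) theorem. The construction gives a universal property: if $X$ is integrable with eigenvalues at most $n$, then every vector of $X_n$ is the image of $w$ under a $\fG$-morphism $W\to X$. We denote graded duals by $P^\vee$ and $W^\vee$.

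\begin{lemma}\label{injective}
We have $I(n)=P^\vee$ and $\cF_nI(n)=W^\vee$. For every smooth module $X$, composition with $P^\vee\to(P^0)^*\simeq L(n)$ gives an isomorphism
$$\Hom_\fG(X,P^\vee)\simeq\Hom_{\fsl_2}(X,L(n)).$$
\end{lemma}

\begin{proof}
The module $P^\vee$ is smooth, since it is the union of the finite dimensional graded submodules $\bigoplus_{d\leq m}(P^d)^*$. Frobenius reciprocity gives the stated isomorphism with the full dual $P^*$ in place of $P^\vee$. A linear form killed by $U^d$ vanishes on $P^d=U^dP^0$, so every morphism $X\to P^*$ takes its values in $P^\vee$. This proves the isomorphism.

By complete reducibility over $\fsl_2$, the module $P^\vee$ is thus injective with socle $L(n)$. Finally, a submodule of $P^\vee$ has no eigenvalue below $-n$ exactly when it is orthogonal to all $P_k$ with $k>n$, that is, when it lies in $W^\vee$.
\end{proof}

\section{Failure of the highest weight axioms}

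\subsection{The eigenspace $W_{n-2}$}

\begin{lemma}\label{free}
Assume $(*_n)$. There are $b_1,\dots,b_r\in J$, beginning with $1,y,\dots,y^{n-1}$, such that the map
$$\Psi:(W_n)^{\oplus r}\to W_{n-2},\qquad (u_i)\mapsto\sum_i f(b_i)u_i$$
is bijective.
\end{lemma}

\begin{proof}
Write $\nabla=\nabla(n)$. Its eigenspace $\nabla_{-n}=L(n)_{-n}$ is a line. Consider the pairing
$$J\times\nabla_{2-n}\to\nabla_{-n},\qquad(a,\xi)\mapsto f(a)\xi,$$
and let $\fc\subseteq J$ be its left kernel.

\smallskip\noindent{\it Step 1: The pairing between $J/\fc$ and $\nabla_{2-n}$ is perfect.}
If $\xi\in\nabla_{2-n}$ is killed by $f(J)$, then $-n$ is not an eigenvalue of $U\xi$, by PBW. So $U\xi$ does not contain the socle $L(n)$, and $\xi=0$. The claim follows because $\dim\nabla<\infty$.

\smallskip\noindent{\it Step 2: The elements $1,y,\dots,y^{n-1}$ are independent modulo $\fc$.}
Let $\pi_0:J\to M_n(\K)$ send $y$ to a nilpotent Jordan block of size $n$ and the other generators to $0$. It kills $J_+^n$, so $X=X(\pi_0)^*$ is smooth. As an $\fsl_2$-module, $X$ is the sum of one copy of $L(n)$ and of modules $L(k)$ with $k<n$.

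By Lemma \ref{injective}, the projection onto $L(n)$ lifts to a $\fG$-morphism $X\to I(n)$. This morphism is injective on $X_{-n}$. Its image contains the socle $L(n)$, with a quotient whose eigenvalues are less than $n$, so the image lies in $\nabla$. Hence $f(a)X_{2-n}=0$ for every $a\in\fc$. Dually $f(a)v_{\pi_0}=0$, and $\pi_0(a)=0$ by Lemma \ref{wedge}. Since the matrices $\pi_0(y)^i$ with $0\leq i<n$ are independent, the claim follows.

\smallskip\noindent{\it Step 3.}
Complete $1,y,\dots,y^{n-1}$ by homogeneous elements of $J$ to a basis $b_1,\dots,b_r$ of $J/\fc$. For any smooth module $X$, define
$$\Phi_X:X_{2-n}\to(X_{-n})^{\oplus r},\qquad\xi\mapsto(f(b_i)\xi)_i.$$
The map $\Phi_\nabla$ is bijective by Step 1. Taking eigenspaces is exact, so bijectivity of $\Phi_X$ is preserved by direct sums, extensions and increasing unions. By $(*_n)$ and Lemma \ref{injective}, $\Phi_{W^\vee}$ is therefore bijective. It is the graded transpose of $-\Psi$, where the $i$th summand of $(W_n)^{\oplus r}$ is shifted by $\deg b_i$. The graded components are finite dimensional, so $\Psi$ is bijective.
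\end{proof}

\subsection{Specialization of the highest weight}

The modules in the next statement are integrable, but need not be smooth.

\begin{proposition}\label{independent}
Assume $(*_n)$. For every Jordan morphism $\pi:J\to M_n(\K)$, there is a vector $v$ of type $\pi$ such that $f(1)v,f(y)v,\dots,f(y^{n-1})v$ are linearly independent.
\end{proposition}

\begin{proof}
Consider the morphism $W\to X(\pi)$ sending $w$ to $v_\pi$, and let $Q$ be the kernel of its restriction to $W_n$. Then $Q$ is stable under $\fG_0$, it does not contain $w$, and it contains $h(a)w-(\Tr\pi(a))w$ for all $a$. By PBW, $(UQ)_n=Q$ and $(UQ)_{n-2}=f(J)Q$. So the image $v$ of $w$ in $W/UQ$ is of type $\pi$.

We claim that $f(J)Q\subseteq\Psi(Q^{\oplus r})$. Let $a\in J$ and $q\in Q$. By Lemma \ref{free}, $f(a)w=\sum f(b_i)u_i$ for some $u_i\in W_n$. The universal property gives an endomorphism $\theta$ of $W$ with $\theta(w)=q$. Then $f(a)q=\sum f(b_i)\theta(u_i)$, and $\theta(u_i)\in U(\fG_0)q\subseteq Q$, as claimed.

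Suppose now that $\sum c_if(b_i)v=0$ with $c_i\in\K$. Then $\Psi(c_1w,\dots,c_rw)$ lies in $\Psi(Q^{\oplus r})$. Since $\Psi$ is injective, each $c_iw$ lies in $Q$, and so $c_i=0$.
\end{proof}

\subsection{Consequences}

\begin{thm}\label{main}
Let $D\geq 2$. Neither the category of smooth $\hsl(J(D))$-modules nor its subcategory of modules with even eigenvalues is a generalized HW category.
\end{thm}

\begin{proof}
Otherwise $(*_8)$ holds. By Proposition \ref{independent} with $n=8$, there is a vector $v$ of type $\pi_1$ for which $f(1)v,\dots,f(y^7)v$ are independent. But Proposition \ref{relation} says that
$$f(y^6)v-3f(y^5)v+3f(y^4)v-f(y^3)v=0.\qedhere$$
\end{proof}

\noindent{\bf Remark:} The proof shows that $(*_n)$ fails for every $n\geq7$. It is known that $\nabla(n)$ is always finite dimensional \cite[Theorem 7]{LM}, so the axiom that fails is (HW1), and it already fails for the submodule $\cF_nI(n)$.

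\medskip
The formula conjectured in \cite{KM} states that the numbers $a_n=\dim J_n(D)$ form the unique solution of
$$\mathrm{Res}_{t=0}\ (1-t)(1+Dzt^{-1})\prod_{n\geq1}(1-z^nt)^{a_n}(1-z^nt^{-1})^{a_n}\,dt=0.$$

\begin{thm}\label{formula}
Let $D\geq 1$. If the smooth $\hsl(J(D))$-modules with even eigenvalues form a generalized HW category, then $\dim J_n(D)$ is given by the formula conjectured in \cite{KM}.
\end{thm}

\begin{proof}
By Theorem \ref{main}, the hypothesis forces $D=1$, so all $a_n$ equal $1$. We argue as in \cite[Section 2.3]{KM}. After multiplication by $\prod_{n\geq1}(1-z^n)$, Jacobi's triple product identity turns the left side into the coefficient of $t^{-1}$ in
$$(1+zt^{-1})\sum_{k\in\Z}(-1)^kz^{k(k-1)/2}t^k.$$
This coefficient is $-z+z=0$.
\end{proof}

\appendix
\section{The dominance criterion}

This appendix is not used above. Let $J$ be any unital Jordan algebra, and let $V$ be a $\fG_0$-module on which $h$ acts by an integer $n\geq0$. It is {\it dominant} if it is isomorphic to the space of $\fG_2$-invariants in $X_n$, or to a submodule of that space, for some integrable $\fG$-module $X$.

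For a partition $\sigma=(\sigma_1,\dots,\sigma_\ell)$, let $C_\sigma$ be the conjugacy class of permutations of cycle type $\sigma$, let $\sgn(\sigma)$ be their sign, and put $h_\sigma(a)=h(a^{\sigma_1})\cdots h(a^{\sigma_\ell})$. The next result is \cite[Theorem 1]{LM}. The sufficiency argument follows \cite{LM0}.

\begin{thm}\label{dominant}
The module $V$ is dominant if and only if $\sum_{\sigma\vdash n+1}\sgn(\sigma)|C_\sigma|\,h_\sigma(a)$ acts as zero on $V$ for all $a\in J$.
\end{thm}

\begin{proof}
If $\sigma\vdash n+1$ has $m_k$ parts equal to $k$, then $|C_\sigma|=(n+1)!/\prod_kk^{m_k}m_k!$. Expanding the exponential shows that the sum in the statement is $(n+1)!$ times the coefficient of $t^{n+1}$ in $\Theta$. By Lemma \ref{garland}, the condition is thus equivalent to $e^{n+1}f(a)^{n+1}V=0$, in any $\fG$-module in which $V$ is embedded and killed by $\fG_2$. In an integrable module, already $f(a)^{n+1}V=0$, as in the proof of Lemma \ref{CH}. This proves necessity.

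Conversely, assume the condition, and let $M=U(\fG_{-2})\otimes V$ be the module induced from $\fG_0\oplus\fG_2$. Polarization gives $e^{n+1}M_{-n-2}=0$. The annihilator of $M_{-n-2}$ in $S^{n+1}\fG_2$ is stable under each $\mathrm{ad}\,h(b)$. For a monomial $\mu$ in $\fG_2$, we have
$$[h(b),e^j\mu]=2j\,e^{j-1}e(b)\mu+e^j[h(b),\mu].$$
By descending induction on $j$, the annihilator contains all multiples of $e^j$ in $S^{n+1}\fG_2$, so it is all of $S^{n+1}\fG_2$.

By PBW, $Z=U(\fG_2)\bigoplus_{k\leq-n-2}M_k$ is a submodule, and $Z_n=(S^{n+1}\fG_2)M_{-n-2}=0$. The quotient $X=M/Z$ has eigenvalues in $[-n,n]$, so it is integrable, and $X_n=V$.
\end{proof}

\end{document}
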